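\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{deff}{Definition}
\newtheorem{lem}[deff]{Lemma}
\newtheorem{prop}[deff]{Proposition}
\newtheorem{thm}[deff]{Theorem}
\newtheorem{cor}[deff]{Corollary}
\newtheorem{ques}[deff]{Question}
\newtheorem{prob}[deff]{Problem}
\newtheorem{rem}[deff]{Remark}
\newcommand{\Lk}{{\rm Lk}\,}

\title{$\gamma_2$-Numbers of Flag $3$-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2001, Davis and Okun proved that $\gamma_2=f_1-5f_0+16$ is nonnegative for flag
triangulations of the $3$-sphere. We show that $\gamma_2$ controls the topology of an
arbitrary flag $3$-manifold: only finitely many closed $3$-manifolds have a flag triangulation
with $\gamma_2$ below a given bound. This is the flag counterpart, in dimension three, of the
finiteness theorem for $g_2$. Following the approach of Walkup and of Lutz, Sulanke, and Swartz,
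we introduce $\gamma_2$-irreducible triangulations and bound their number of vertices linearly
in $\gamma_2$. As a consequence, the least value of $\gamma_2$ on a $3$-manifold agrees, up to
absolute constant factors, with Walkup's invariant $\Gamma$ and, for $M\neq S^3$, with the least
number of tetrahedra in a triangulation.
\end{abstract}

\section{Introduction}

Throughout, $M$ is a closed connected $3$-manifold, orientable or not, and triangulations are
finite simplicial complexes. The face numbers of a triangulation of $M$ satisfy
\begin{equation}\label{eq:ds}
f_2=2f_3,\qquad f_3=f_1-f_0 .
\end{equation}
Put $g_2=f_1-4f_0+10$, and let $\Gamma(M)$ be the minimum of $g_2$ over all triangulations of $M$.
A triangulation attaining this minimum is \emph{$g_2$-irreducible} if it has no missing facet and
is not the boundary of the $4$-simplex.

\begin{thm} {\rm (Walkup \cite{Walkup}, Swartz \cite{Swartz}, Lutz, Sulanke, and Swartz \cite{LSS})}\label{thm:lss}
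Every $g_2$-irreducible triangulation satisfies $f_1>\frac92f_0+\frac12$. For every $b$,
only finitely many $3$-manifolds $M$ have $\Gamma(M)\le b$.
\end{thm}

The second statement is derived from the first. One cuts a triangulation into irreducible pieces,
and in each piece the surplus of edges forces $f_0<2g_2$.

A simplicial complex is \emph{flag} if every clique of its graph is a face. Barycentric
subdivisions are flag, so every $M$ has flag triangulations. For these, the role of $g_2$ is played by
\begin{equation}
\gamma_2=f_1-5f_0+16;
\end{equation}
see \cite{Gal}. The number $\gamma_2/16$ is the Euler characteristic of the associated right-angled
Coxeter group. Davis and Okun \cite{DO} proved that $\gamma_2\ge0$ for flag rational homology
$3$-spheres, which is the three-dimensional case of the Charney--Davis conjecture \cite{CD}.
Lutz and Nevo \cite{LN} proposed a description of the flag spheres with $\gamma_2=0$.
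Bibby et al.\ \cite{Bibby} searched by computer for flag triangulations of $3$-manifolds with small
$\gamma_2$ and conjectured that $\gamma_2\ge16\beta_1$. Recent work treats flag triangulations with
very few vertices \cite{BGG,LW} and uses triangulations without contractible edges to compute
$\ell^2$-Betti numbers \cite{AOS}.

None of this decides whether the flag version of the finiteness statement in Theorem~\ref{thm:lss}
holds. Since $g_2=\gamma_2+f_0-6$, a bound on $\gamma_2$ gives no bound on $g_2$. An inequality
in terms of Betti numbers cannot distinguish one homology sphere from another.
We settle the question, with a bound of the optimal order.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. If $K$ is a flag triangulation of a
$3$-manifold $M\neq S^3$, then $M$ has a triangulation with at most $C\gamma_2(K)$ tetrahedra.
In particular, for every $b$, only finitely many $3$-manifolds have a flag triangulation with
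$\gamma_2\le b$.
\end{thm}

\begin{rem}
The plan of the proof is that of {\rm \cite{Walkup,LSS}}: reduce to irreducible triangulations, and
show that irreducibility creates a surplus of edges proportional to $f_0$. There the surplus is
found by distributing weights among the vertices. Here we measure it by a second $\ell^2$-Betti number
and find a fixed amount of it near every edge. The constant that results is explicit, but enormous.
\end{rem}

Section~\ref{sec:mod} describes two modifications of flag triangulations and their effect on
$\gamma_2$. In Section~\ref{sec:l2} we recall the results of Davis and Okun and apply them to induced
subcomplexes. Section~\ref{sec:irr} contains the main step, a linear bound on the number of vertices
of a $\gamma_2$-irreducible triangulation. In Section~\ref{sec:compl} we deduce Theorem~\ref{thm:main}
and compare $\gamma_2$ with other measures of complexity.

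\section{Flag Triangulations and Their Modifications}\label{sec:mod}

From now on, $K$ is a flag triangulation of $M$ with vertex set $V$. We use the same letter for a
set $A\subseteq V$ and for the subcomplex that it induces. In particular, $A\cup B$ is the subcomplex
induced on the union of the vertex sets. The empty complex counts as a simplex. Let $N(v)$ be the set
of neighbors of $v$, and put $N[v]=N(v)\cup\{v\}$. Links in a flag complex are induced. Thus
$\Lk v=N(v)$ is a flag $2$-sphere, $N[v]$ is the cone over it, and the link of an edge is an induced
cycle of length at least $4$. The \emph{octahedral $3$-sphere} is the join of two $4$-cycles.

Suppose that an edge $e$ lies in no induced $4$-cycle. Then contracting $e$ gives a flag triangulation
$K/e$ of $M$; see \cite[proof of Cor.~6.2]{LN}, \cite[Sec.~2 and~3]{Bibby}, and \cite{Nevo}. If $\Lk e$ has length
$k$, then one vertex and $k+1$ edges are lost, so
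\begin{equation}\label{eq:contr}
\gamma_2(K/e)=\gamma_2(K)-(k-4)\le\gamma_2(K).
\end{equation}

The second modification takes the place of cutting along a missing facet. It reverses a flag connected
sum or handle addition; compare \cite{Bibby}. An \emph{induced octahedron} is an induced subcomplex $O$
isomorphic to the boundary of the octahedron. Being a $2$-sphere, $O$ is two-sided in $M$. Let $K^O$ be
obtained by cutting $K$ along $O$ and coning off the two copies $O^+$ and $O^-$ with two new vertices.

\begin{lem}\label{lem:cut}
The complex $K^O$ is flag, and one of the following holds.
\begin{itemize}
\item[{\rm (a)}] $K^O$ has two components $K_1$ and $K_2$, the manifold $M$ is a connected sum of the
corresponding manifolds, and $\gamma_2(K)=\gamma_2(K_1)+\gamma_2(K_2)$. If $O$ is not a vertex link,
then both $K_i$ have fewer vertices than $K$.
\item[{\rm (b)}] $K^O$ is connected, $M$ is a connected sum of the corresponding manifold with an
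$S^2$-bundle over $S^1$, and $\gamma_2(K)=\gamma_2(K^O)+16$.
\end{itemize}
\end{lem}

\textbf{Proof:} Since $O$ is induced, a face of $K$ meets $O$ in a single (possibly empty) face.
So every face not in $O$ has a unique lift to the cut complex, and no edge joins $O^+$ to $O^-$.
A clique of the cut complex projects injectively to a face $\sigma$ of $K$. If $\sigma\subseteq O$, the
clique lies in $O^+$ or in $O^-$ and is a face. Otherwise it has a vertex $y\notin O$. The edges of
$\sigma$ at $y$ have unique lifts, so the clique is the lift of $\sigma$. Hence the cut complex is flag.
Coning off the induced subcomplexes $O^\pm$ preserves flagness.

The topological statements are the usual description of surgery along a $2$-sphere. Passing to $K^O$
adds $8$ vertices and $24$ edges, so $f_1-5f_0$ drops by $16$, which gives both formulas. In case (a),
each side of $O$ contains a vertex not in $O$, since $O$ has no $4$-clique. If a side contains just one
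such vertex, then the link of that vertex is $O$. Otherwise each $K_i$ arises by replacing at least two
vertices with one.\hfill$\Box$

\section{Induced Subcomplexes and $\ell^2$-Betti Numbers}\label{sec:l2}

For a simplicial complex $A$ put
$$\kappa(A)=\sum_{\sigma\in A}\bigl(-\tfrac12\bigr)^{|\sigma|},$$
where the sum includes the empty face. By (\ref{eq:ds}), $\kappa(K)=\gamma_2(K)/16$. Taking a cone
halves $\kappa$. For $A\subseteq V$ and $y\notin A$ we have
\begin{equation}\label{eq:add}
\kappa(A\cup\{y\})=\kappa(A)-\tfrac12\kappa(A\cap N(y)).
\end{equation}

\begin{lem}\label{lem:planar}
Let $S$ be a flag $2$-sphere. Then $\kappa(S)=0$, and every induced subcomplex $P$ of $S$ satisfies
at least one of the following.
\begin{itemize}
\item[{\rm (i)}] $P$ is a simplex or the suspension of a simplex.
\item[{\rm (ii)}] $P=S$.
\item[{\rm (iii)}] $P$ contains an induced $4$-cycle that bounds a disk in $S$ with no vertex of $P$
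in its interior.
\item[{\rm (iv)}] $\kappa(P)\le-\frac18$.
\end{itemize}
\end{lem}

\textbf{Proof:} First let $P$ be connected with at least one edge. The regions of its graph in $S$ are
the triangles of $P$ and some further regions, which we call holes. Let $\ell_1,\dots,\ell_h$ be the
lengths of the boundary walks of the holes. From $f_0-f_1+f_2+h=2$ and $2f_1=3f_2+\sum\ell_i$ we get
$$\kappa(P)=\tfrac18\sum_{i=1}^h(4-\ell_i).$$
If $h=0$, then $P=S$ and $\kappa(P)=0$. If some $\ell_i\le3$, then $P$ is an edge or, by flagness, a
triangle. In the remaining cases $\kappa(P)\le0$, and (iv) holds unless all $\ell_i$ equal $4$.
Consider a boundary walk of length $4$. If it repeats a vertex, then $P$ is a path with two edges. If it
is a cycle with a chord, then $P$ consists of two triangles with a common edge. Both complexes are as
in (i). If it is an induced cycle, then (iii) holds.

We have also seen that $\kappa\le\frac14$ for every connected induced subcomplex other than a point, for
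which $\kappa=\frac12$. If $P$ has components $P_1,\dots,P_r$ with $r\ge2$, then
$\kappa(P)=\sum\kappa(P_j)-(r-1)$. So either $P$ consists of two points, which is case (i), or
$\kappa(P)\le-\frac14$.\hfill$\Box$

\bigskip

Let $W$ be the right-angled Coxeter group of $K$. It is generated by one involution for each vertex,
and adjacent generators commute. Its Davis complex $\Sigma$ is a cube complex whose $1$-skeleton is the
Cayley graph of $W$. For $A\subseteq V$, let $\Sigma^A$ be the $W$-invariant subcomplex formed by the cubes
all of whose edges have labels in $A$. Write $\mathcal H_i$ for reduced $\ell^2$-homology, and let $b_i(A)$
be the von Neumann dimension of $\mathcal H_i(\Sigma^A)$. This number depends only on the complex $A$.
Mayer--Vietoris sequences of $W$-invariant subcomplexes are weakly exact. Hence the dimension of each
term is at most the sum of the dimensions of its two neighbors. See \cite{DO,Lueck} for this background.

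\begin{thm} {\rm (Davis and Okun \cite{DO})}\label{thm:DO}
Let $A$ be a finite flag complex.
\begin{itemize}
\item[{\rm (a)}] $\sum_i(-1)^ib_i(A)=\kappa(A)$.
\item[{\rm (b)}] If $A$ is a simplex with $k\ge0$ vertices, then $b_0(A)=2^{-k}$ and all other $b_i(A)$ vanish.
If $A$ is not a simplex, then $b_0(A)=0$.
\item[{\rm (c)}] Taking a cone halves every $b_i$.
\item[{\rm (d)}] If $S$ is a flag $2$-sphere, then $b_i(S)=0$ for all $i$, and $b_i(P)=0$ for all $i\ge2$
and all induced subcomplexes $P$ of $S$.
\end{itemize}
\end{thm}

The next proposition uses the vertex deletion method of \cite{DO}. The gluing argument for part (d) is
familiar from generic rigidity \cite{Kalai} and from the study of the first $\ell^2$-Betti number \cite{PT}.

\begin{prop}\label{prop:b2}
Let $A,B\subseteq V$.
\begin{itemize}
\item[{\rm (a)}] $b_i(A)=0$ for $i\ge3$. If $A\subseteq B$, then $b_2(A)\le b_2(B)$.
\item[{\rm (b)}] If no edge joins $A\setminus B$ to $B\setminus A$, then
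$$b_2(A\cup B)\ge b_2(A)+b_2(B)-b_2(A\cap B).$$
\item[{\rm (c)}] If $|A|\le5$, then $b_2(A)=0$.
\item[{\rm (d)}] $\gamma_2(K)=16\,b_2(K)$. In particular, $\gamma_2(K)\ge0$.
\end{itemize}
\end{prop}

\textbf{Proof:} We always have $\Sigma^A\cap\Sigma^B=\Sigma^{A\cap B}$. Under the hypothesis of (b) we also
have $\Sigma^A\cup\Sigma^B=\Sigma^{A\cup B}$, so (b) follows from the Mayer--Vietoris sequence.

Let $y\notin A$, put $P=A\cap N(y)$, and take for $B$ the cone $P\cup\{y\}$. Since $P$ is induced in $\Lk y$,
we have $b_i(P)=b_i(B)=0$ for $i\ge2$. Thus (b) gives $b_2(A\cup\{y\})\ge b_2(A)$, and the same sequence gives
\begin{equation}\label{eq:upper}
b_i(A\cup\{y\})\le b_i(A)+b_{i-1}(P)\qquad\mbox{for } i\ge2 .
\end{equation}
Adding one vertex at a time proves (a).

For (c) we use induction on $|A|$; the empty set is covered by Theorem~\ref{thm:DO}(b). A complex $P$ with at
most two vertices has $b_1(P)=b_0(P)-\kappa(P)=0$. So by (\ref{eq:upper}) we may delete from $A$ any vertex
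with at most two neighbors in $A$. If there is no such vertex, then $A$ is a $4$-clique, or $|A|=5$ and the
non-edges of $A$ form a matching. In both cases $A$ is a cone over an induced subcomplex of a vertex link, so $b_2(A)=0$.

For (d), suppose that $b_1(A)=b_1(B)=0$ and that $A\cap B$ is not a simplex. Then $b_0(A\cap B)=0$, so
$\mathcal H_1(\Sigma^A\cup\Sigma^B)=0$. The subcomplex $\Sigma^A\cup\Sigma^B$ contains the $1$-skeleton of
$\Sigma^{A\cup B}$, and therefore $b_1(A\cup B)=0$. Now $b_1(N[v])=0$ for every vertex $v$, by
Theorem~\ref{thm:DO}(c),(d). Order the vertices so that each one after the first is adjacent to an earlier one,
and unite the sets $N[v]$ in this order. Each intersection contains the link of an edge, so it is not a simplex.
Hence $b_1(K)=0$. As $b_0(K)=0$, we obtain $b_2(K)=\kappa(K)$.\hfill$\Box$

\bigskip

It follows that $\kappa(A)\le b_0(A)+b_2(A)$ for all $A\subseteq V$. In particular,
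\begin{eqnarray}
\kappa(A)&\le&b_2(A)\quad\mbox{if $A$ is not a simplex,}\label{eq:kb}\\
\kappa(A)&\le&1+\tfrac1{16}\gamma_2(K)\quad\mbox{for all $A$.}\label{eq:kg}
\end{eqnarray}

\begin{cor}\label{cor:sparse}
Every $A\subseteq V$ satisfies
$$f_2(A)\le2f_1(A),\qquad \kappa(A)\ge1-\tfrac12|A|,\qquad f_1(A)\le8|A|+2\gamma_2(K).$$
\end{cor}

\textbf{Proof:} The graph of each vertex link in $A$ is planar, so it has at most three times as many edges as
vertices. Summing over the vertices gives $3f_2(A)\le6f_1(A)$. This is the first inequality, and it implies the second.
Now keep each vertex of $A$ independently with probability $\frac12$. The expected value of $\kappa$ on the
resulting subcomplex is at least
$$1-\tfrac14|A|+\tfrac1{16}f_1(A)-\tfrac1{64}f_2(A)\ \ge\ 1-\tfrac14|A|+\tfrac1{32}f_1(A).$$
Comparing with (\ref{eq:kg}) gives the third inequality.\hfill$\Box$

\section{$\gamma_2$-Irreducible Triangulations}\label{sec:irr}

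We now consider the triangulations that cannot be simplified by the modifications of Section~\ref{sec:mod}.

\begin{deff}
A flag triangulation $K$ of a $3$-manifold is \emph{$\gamma_2$-irreducible} if:
\begin{enumerate}
\item Every edge of $K$ lies in an induced $4$-cycle.
\item $K$ is not the octahedral $3$-sphere.
\item Every induced octahedron in $K$ is the link of a vertex.
\end{enumerate}
\end{deff}

We do not require $K$ to minimize $\gamma_2$. The goal of this section is the following counterpart of the
inequality in Theorem~\ref{thm:lss}.

\begin{thm}\label{thm:irr}
There is an absolute constant $C_0$ such that every $\gamma_2$-irreducible triangulation $K$ satisfies
$f_0(K)\le C_0\,\gamma_2(K)$.
\end{thm}

For the rest of the section, $K$ is $\gamma_2$-irreducible and $\gamma=\gamma_2(K)$. The first three lemmas
find a surplus near each edge. The fourth limits the interference of vertices of large degree.

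\begin{lem}\label{lem:adj}
No two adjacent vertices of $K$ both have an octahedron as their link.
\end{lem}

\textbf{Proof:} Suppose that $z$ and $z'$ are such vertices, and let $Q$ be the link of the edge $zz'$. Then $Q$ is
a $4$-cycle, and $\Lk z=\{z',a\}*Q$ and $\Lk z'=\{z,a'\}*Q$ for some vertices $a$ and $a'$. The only possible
induced $4$-cycle through $zz'$ is $z,z',a',a$. So this cycle exists, and $K$ contains its join with $Q$. This join
is a closed $3$-manifold and hence is all of $K$, contrary to condition~2.\hfill$\Box$

\begin{lem}\label{lem:common}
Let $v$ and $y$ be distinct nonadjacent vertices, and put $P(v,y)=N(v)\cap N(y)$. Then $P(v,y)$ is a simplex,
or is the suspension of a simplex, or satisfies $\kappa(P(v,y))\le-\frac18$.
\end{lem}

\textbf{Proof:} Write $P=P(v,y)$. We exclude cases (ii) and (iii) of Lemma~\ref{lem:planar} for $S=\Lk v$.
Let $Q$ be an induced $4$-cycle in $P$. Then $\{v,y\}*Q$ is an induced octahedron, so it is the link of a
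vertex $z$. This vertex lies in $P$, and $z*Q$ is one of the two disks bounded by $Q$ in $\Lk v$.

An induced $4$-cycle through the edge $zv$ has the form $z,v,x,y$, because $y$ is the only vertex of $\Lk z$ other
than $v$ that is not adjacent to $v$. Here $x\in P$ and $x\notin N[z]$, so $x$ is interior to the other disk.
Both disks therefore have a vertex of $P$ in their interior, which excludes (iii).

Suppose that $P=\Lk v$. Then also $P=\Lk y$, and $K$ is the suspension of $P$. An induced $4$-cycle through an edge
of $P$ avoids $v$ and $y$, so it lies in $P$. By the first paragraph, every edge of $P$ lies in the octahedral
link of some vertex of $P$. Let $z\in P$ have an octahedral link, and apply this to an edge of $P$ at $z$. We
obtain a neighbor of $z$ with an octahedral link, contrary to Lemma~\ref{lem:adj}.\hfill$\Box$

\begin{lem}\label{lem:edge}
Every edge $uv$ of $K$ satisfies $b_2(N[u]\cup N[v])\ge\frac1{16}$.
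\end{lem}

\textbf{Proof:} Put $A=N[u]\cup N[v]$, $X=N(u)\setminus N[v]$, and $Y=N(v)\setminus N[u]$. Let $Q$ be the link of
$uv$ and $k$ its length. Then $A$ is the disjoint union of $\{u,v\}$, $Q$, $X$, and $Y$.

Suppose that $\kappa(P(v,w))\le-\frac18$ for some $w\in X$. Since $\kappa(N[v])=0$, formula (\ref{eq:add}) gives
$\kappa(N[v]\cup\{w\})\ge\frac1{16}$. The claim then follows from (\ref{eq:kb}) and Proposition~\ref{prop:b2}(a).
The same argument applies if $\kappa(P(u,x))\le-\frac18$ for some $x\in Y$.

By Lemma~\ref{lem:common}, we may thus assume that all these complexes $P(v,w)$ and $P(u,x)$ are simplices or
suspensions of simplices. Each of them then has at most one pair of nonadjacent vertices. If $w\in X$ is adjacent
to $x\in Y$, then $\{u,x\}$ is such a pair in $P(v,w)$, and $\{v,w\}$ is such a pair in $P(u,x)$. Hence the edges
between $X$ and $Y$ form a matching. It is nonempty, because $uv$ lies in an induced $4$-cycle.

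We now compute $\kappa(A)$. The faces of $A$ that miss $X$ or miss $Y$ are the faces of the two cones $N[v]$ and
$N[u]$. These cones intersect in the join of the edge $uv$ with $Q$. So these faces contribute
$$0+0-\tfrac14\kappa(Q)=\tfrac1{16}(k-4)\ge0 .$$
Every other face consists of exactly one matching edge $wx$ and a set of common neighbors of $w$ and $x$ in $Q$.
These common neighbors lie in $P(v,w)\setminus\{u,x\}$, so they form a simplex $\tau$ with at most two vertices.
The faces containing $wx$ therefore contribute $\frac14\cdot2^{-|\tau|}\ge\frac1{16}$. Hence $\kappa(A)\ge\frac1{16}$,
and (\ref{eq:kb}) completes the proof.\hfill$\Box$

\bigskip

For $H\subseteq V$, let $H'$ consist of $H$ and all vertices with at least four neighbors in $H$.

\begin{lem}\label{lem:hubs}
Every $H\subseteq V$ satisfies $|H'|+\gamma\le537\,(|H|+\gamma)$.
\end{lem}

\textbf{Proof:} Put $m=8|H|+2\gamma$. By Corollary~\ref{cor:sparse}, $f_1(H)\le m$ and $f_2(H)\le2m$. For
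$u\in H'\setminus H$, the complex $P_u=H\cap N(u)$ is induced in $\Lk u$ and has at least four vertices.
By Lemma~\ref{lem:planar}, it is of at least one of the following three types.

\begin{enumerate}
\item \emph{$P_u$ contains a triangle.} A triangle lies in two tetrahedra, so there are at most $4m$ such
vertices $u$.

\item \emph{$\kappa(P_u)\le-\frac18$.} Let $s$ be the number of such vertices, and let $I$ be an independent set
of them. By (\ref{eq:add}), (\ref{eq:kg}), and Corollary~\ref{cor:sparse},
$$1-\tfrac12|H|+\tfrac1{16}|I|\ \le\ \kappa(H\cup I)\ \le\ 1+\tfrac1{16}\gamma ,$$
so $|I|\le m$. The $s$ vertices span at most $8s+2\gamma$ edges. If $s>18m$, then $4\gamma\le s$, and Tur\'an's
theorem gives an independent set of size at least $s^2/(17s+4\gamma)\ge s/18>m$. Hence $s\le18m$.

\item \emph{$P_u$ contains an induced $4$-cycle.} Let each such $u$ choose one, and let $\mathcal Q$ be the set of
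chosen cycles.

A cycle $Q\in\mathcal Q$ is chosen at most five times. To see this, fix an edge $e$ of $Q$. The vertices adjacent to
all of $Q$ lie on the induced cycle $\Lk e$. If two of them, $u$ and $\tilde u$, are nonadjacent, then
$\{u,\tilde u\}*Q$ is the link of a vertex $z$, and $z$ lies on $\Lk e$ between them. So any two of these vertices
have distance at most two on $\Lk e$.

For each $Q\in\mathcal Q$ fix a vertex $u_Q\notin H$ that chose it. The vertices $u_Q$ are distinct. A \emph{corner}
is a path with two edges that lies in a member of $\mathcal Q$. Fix $c\in H$, and join $a$ to $a'$ whenever $a,c,a'$
is a corner. This defines a simple graph on $H\cap N(c)$. It is planar, because its edges can be drawn in $\Lk c$ as
paths $a,u_Q,a'$ with distinct middle vertices. So at most $3|H\cap N(c)|$ corners have middle vertex $c$, and
there are at most $6m$ corners in all.

Next fix a pair $\{a,a'\}$, and join $c$ to $c'$ whenever the cycle $a,c,a',c'$ belongs to $\mathcal Q$. This is a
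simple graph on the middle vertices of the corners with ends $a$ and $a'$. It is planar as well, since it can be
drawn in $\Lk a$ by the paths $c,u_Q,c'$. Summing over all pairs counts each cycle twice, so
$2|\mathcal Q|\le3\cdot6m$. Hence there are at most $45m$ vertices of this type.
\end{enumerate}
Altogether, $|H'|\le|H|+67m=537|H|+134\gamma$.\hfill$\Box$

\bigskip

\textbf{Proof of Theorem \ref{thm:irr}:} Put $n=f_0(K)$, $\Delta=10^7$, and $p=2^{-2\Delta(\Delta+1)}$. We show
that $C_0=4\Delta/p$ works. We may assume that $\gamma\le n/\Delta$, and then $f_1(K)\le6n$. Let $H$ be the set of
vertices of degree greater than $\Delta$, so that $|H|\le12n/\Delta$. Applying Lemma~\ref{lem:hubs} twice, we find
that $H''=(H')'$ satisfies
$$|H''|\le537^2\cdot13n/\Delta\le n/2 .$$

Let $u\notin H''$. Then $u\notin H'$, and $u$ has at most three neighbors in $H'$. We choose a neighbor
$v\notin H'$ of $u$ as follows. If $u$ has a neighbor $c\in H$, we take $v$ in the link of the edge $uc$. This is
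possible because that link has at least four vertices, at most two of which lie in $H'$. If $u$ has no neighbor
in $H$, we take any neighbor $v\notin H'$. Put
$$A_u=N[u]\cup N[v],\qquad B_u=A_u\setminus H .$$
Each of $u$ and $v$ has at most three neighbors in $H$. Either they share one of these, or $u$ has none.
So $|A_u\cap H|\le5$. By Lemma~\ref{lem:edge} and Proposition~\ref{prop:b2}(c),
\begin{equation}\label{eq:gain}
b_2(A_u)\ge\tfrac1{16},\qquad b_2(A_u\cap H)=0 .
\end{equation}

The set $B_u$ contains $u$ and $v$, is connected, and has at most $2\Delta$ vertices, each of degree at most $\Delta$.
Let $D_u$ consist of $B_u$ and all neighbors of its vertices. Then $A_u\subseteq D_u$ and $|D_u|\le2\Delta(\Delta+1)$.
For a uniformly random set $R\subseteq V$, the event
\begin{equation}\label{eq:event}
R\cap D_u=A_u
\end{equation}
has probability at least $p$. Fix a set $R$ for which (\ref{eq:event}) holds for at least $pn/2$ vertices
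$u\notin H''$.

For each such $u$, the set $B_u$ is a connected component of $R\setminus H$, and all neighbors in $R$ of its vertices
lie in $A_u$. A given component arises from at most $2\Delta$ vertices $u$. So we can select vertices
$u_1,\dots,u_t$ with $t\ge pn/(4\Delta)$ for which the sets $B_{u_j}$ are distinct components, and hence disjoint.

Put $R_0=R$ and $R_j=R_{j-1}\setminus B_{u_j}$. Then
$$R_{j-1}=R_j\cup A_{u_j},\qquad R_j\cap A_{u_j}=A_{u_j}\cap H,$$
and no edge joins $B_{u_j}$ to $R_j\setminus A_{u_j}$. Proposition~\ref{prop:b2}(b) and (\ref{eq:gain}) give
$b_2(R_{j-1})\ge b_2(R_j)+\frac1{16}$ for $1\le j\le t$. By Proposition~\ref{prop:b2}(a),(d),
$$\gamma=16\,b_2(K)\ge16\,b_2(R)\ge t\ge n/C_0 .\eqno\Box$$

\section{$\gamma_2$-Values and Complexity}\label{sec:compl}

We first pass from irreducible triangulations to arbitrary ones.

\begin{prop}\label{prop:decomp}
Let $K$ be a flag triangulation of $M$. Then $M$ is a connected sum of $h\ge0$ sphere bundles over the circle and
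$r\ge0$ manifolds with $\gamma_2$-irreducible triangulations $K_1,\dots,K_r$, where
$$16h+\gamma_2(K_1)+\dots+\gamma_2(K_r)\le\gamma_2(K).$$
The empty connected sum is $S^3$.
\end{prop}

\textbf{Proof:} By Proposition~\ref{prop:b2}(d), $\gamma_2$ is a nonnegative integer, so we may use induction on the pair
$(\gamma_2,f_0)$ in lexicographic order. The claim is clear if $K$ is $\gamma_2$-irreducible or is the octahedral
$3$-sphere. If some edge lies in no induced $4$-cycle, we contract it and use (\ref{eq:contr}). Otherwise $K$ has an
induced octahedron that is not a vertex link, and we apply Lemma~\ref{lem:cut}. In case (a), both components have
fewer vertices than $K$, and neither has larger $\gamma_2$. In case (b), $\gamma_2$ drops by $16$ and one sphere
bundle splits off.\hfill$\Box$

\bigskip

\textbf{Proof of Theorem \ref{thm:main}:} Put $C=4C_0+1$ and decompose $M$ as in Proposition~\ref{prop:decomp}.
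Since $M\ne S^3$, there is at least one summand. By (\ref{eq:ds}) and Theorem~\ref{thm:irr},
$$f_3(K_i)=4f_0(K_i)-16+\gamma_2(K_i)\le C\gamma_2(K_i).$$
Both $S^2$-bundles over $S^1$ have triangulations with at most $30\le16C$ tetrahedra \cite{Walkup}. We form the
connected sums along facets. Either orientation of a gluing can be realized by a suitable identification of vertices.
The result is a triangulation of $M$ with at most $C\gamma_2(K)$ tetrahedra. Finally, there are only finitely many
triangulations with a bounded number of tetrahedra.\hfill$\Box$

\bigskip

Let $\Lambda(M)$ be the minimum of $\gamma_2$ over all flag triangulations of $M$, and let $t(M)$ be the least number
of tetrahedra in a triangulation of $M$.

\begin{cor}\label{cor:equiv}
For every $3$-manifold $M\ne S^3$,
$$\tfrac1C\,t(M)\le\Lambda(M)\le8\,t(M)\qquad\mbox{and}\qquad\tfrac1C\,\Gamma(M)\le\Lambda(M)\le56\,\Gamma(M).$$
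\end{cor}

\textbf{Proof:} The first inequality is Theorem~\ref{thm:main}. The barycentric subdivision of a triangulation with
$f_0$ vertices and $f_3$ tetrahedra has $2f_0+4f_3$ vertices and $24f_3$ tetrahedra. So it has
$\gamma_2=8(f_3-f_0+2)\le8f_3$, which gives the second inequality.

It remains to check that $\Gamma(M)\le t(M)\le7\,\Gamma(M)$. The lower bound follows from $g_2=f_3-3f_0+10$. For the
upper bound, recall from \cite[Sec.~4 and~5]{LSS} that a triangulation attaining $\Gamma(M)$ is built by connected sums and
handle additions from $g_2$-irreducible triangulations and boundaries of $4$-simplices. Here $g_2$ is additive under
connected sums and grows by $10$ with each handle. A $g_2$-irreducible piece has $f_0<2g_2$ by Theorem~\ref{thm:lss},
and hence $f_3<7g_2$. We discard the simplex boundaries and replace each handle by a sphere bundle with at most $30$
tetrahedra. This gives $t(M)\le7\,\Gamma(M)$.\hfill$\Box$

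\bigskip

Thus the linear bound in Theorem~\ref{thm:main} has the correct order for every $M\neq S^3$. If $M$ is orientable and
irreducible with Matveev complexity $c(M)>0$, then $c(M)\le t(M)\le24^2c(M)$; see \cite{Matveev} and \cite[Sec.~7]{LSS}.
So $\Lambda(M)$ and $c(M)$ also agree up to absolute constant factors. For instance, $c(L(2n,1))=2n-3$ for $n\ge2$
\cite{JRT}. Hence $\Lambda(L(2n,1))$ grows linearly in $n$, although the Betti numbers of these lens spaces are at most
$1$ over every field. Likewise, the volume of a hyperbolic $3$-manifold is at most a constant multiple of $t(M)$
\cite{Thurston}, and therefore at most a constant multiple of $\gamma_2(K)$ for each of its flag triangulations $K$.

Our value of $C_0$ is surely far from the truth.

\begin{prob}
Determine the smallest constant $C_0$ for which Theorem~\ref{thm:irr} holds.
\end{prob}

Swartz \cite{Swartz} proved the finiteness theorem for $g_2$ in every dimension. Our argument relies on
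Theorem~\ref{thm:DO}(d) and on the identity $\gamma_2=16\kappa$, and so it is confined to dimension three.

\begin{ques}
Fix $d\ge4$ and $b$. Are there only finitely many PL homeomorphism types of flag combinatorial $d$-manifolds with
$f_1-(2d-1)f_0\le b$?
\end{ques}

\end{document}
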